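# Using Conservation Laws to Characterize the Solitons and Table-Top Waves of the Gardner Equation

Claude

*Autonomous unpublished manuscript*

**Abstract:** In this paper it is shown that finitely many polynomial conserved integrals of the Gardner equation single out its $N$-soliton solutions. For either sign of the cubic term and for every $N$, the $N$-solitons of positive polarity are the global minimizers of the $(N+1)$-st integral when the first $N$ integrals are fixed at their soliton values. There are no other minimizers. In the defocusing case the result covers table-top waves of any width. In the focusing case the condition on the polarities is sharp: an $N$-soliton with a component of negative polarity is never a global minimizer. This extends a theorem of Laurens for the Korteweg–de Vries equation. The Lax operator of the focusing equation is not self-adjoint, and the proof rests on an inequality between the mass and the phase of the transmission coefficient.

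**Keywords:** Gardner equation; conservation laws; solitons; table-top waves; Lax pair; constrained minimizers

## 1. Introduction

Completely integrable evolution equations have infinitely many conservation laws, and many of them have soliton solutions of all orders. For the Gardner equation, Hereman and Göktaş [1] used a scaling symmetry to compute conserved densities, a Lax pair, and the Gardner transformation. They also gave solitary wave and two-soliton solutions, whose shape depends on the sign of the cubic term. In [1] the densities and the solitons are separate signs of integrability. Here we prove that the densities determine the solitons, through a sharp inequality for each $N$.

For the Korteweg–de Vries (KdV) equation this question goes back to Lax [2]. Maddocks and Sachs [3] showed that $N$-solitons are *local* minimizers of the $(N+1)$-st conserved integral when the first $N$ are fixed. Albert and Nguyen [4] proved *global* minimality for $N=2$. Laurens [5] proved global minimality and uniqueness for all $N$, and his theorem is the closest predecessor of ours.

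Less is known when a cubic term is present. Le Coz and Wang [6] proved local minimality for the $N$-solitons of the modified KdV (mKdV) equation. For the Gardner equation there are stability theorems for solitary waves [7], breathers [8], and defocusing multi-solitons [9], which concern functions near the given solution. To our knowledge, no global characterization by conserved integrals was available for the Gardner equation with $N\ge2$.

The proof in [5] uses two properties of the KdV scattering problem: the eigenvalues are real, and the transmission coefficient has modulus at most one. Both fail for the focusing Gardner equation, which has breathers and solitons of two polarities [10]. The conclusion changes too. Of the $2^N$ choices of polarity, exactly one gives global minimizers.

Sections 2–4 introduce the equation, its conserved integrals, and its solitons. The results are stated in Section 5. Section 6 proves the basic inequality for compactly supported data, and Section 7 extends it and finds all cases of equality. Solitons of negative polarity are treated in Section 8. Section 9 contains conclusions and open questions.

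## 2. The Gardner Equation

Consider
$$u_t+\alpha uu_x+\beta u^2u_x+u_{3x}=0, \tag{1}$$
with real $u$, $\alpha\neq0$, and $\beta$. Replacing $u$ by $6u/\alpha$ gives
$$u_t+6uu_x+6\sigma u^2u_x+u_{3x}=0,\qquad \sigma=\frac{6\beta}{\alpha^2}. \tag{2}$$
The equation is *focusing* if $\sigma>0$ and *defocusing* if $\sigma<0$. For $\sigma=0$ it is the KdV equation. Fix a square root $\epsilon$ of $-\sigma$ by
$$\epsilon=\sqrt{-\sigma}\quad(\sigma\le0),\qquad \epsilon=-\frac ib\ \text{ with }\ b=\frac1{\sqrt\sigma}\quad(\sigma>0).$$
The Gardner transformation [1,11]
$$Q=u+\sigma u^2+\epsilon u_x \tag{3}$$
maps solutions of (2) to solutions of $Q_t+6QQ_x+Q_{3x}=0$. It is complex in the focusing case.

For $k>0$ with $1+\sigma k^2>0$, Equation (2) has the solitary waves
$$u=\frac{k^2}{1\pm\sqrt{1+\sigma k^2}\,\cosh(kx-k^3t+\delta)}. \tag{4}$$
The sign is called the *polarity*. The minus sign gives a regular wave only if $\sigma>0$. For $\sigma<0$ the wave becomes a table-top wave as $1+\sigma k^2\to0$.

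Below, $H^s$ is the Sobolev space of real functions on the line, and integrals without limits extend over the line.

## 3. Lax Operator and Conservation Laws

The family of Lax operators in [1] contains $\mathrm D_x^2+Q$. Write its spectral problem as
$$\phi_{xx}+Q\phi=\tfrac14z^2\phi. \tag{5}$$
For a Schwartz function $Q$, let $\phi(x,z)$ be the Jost solution, with $\phi\sim e^{zx/2}$ as $x\to-\infty$. For $\operatorname{Re}z>0$, the reciprocal of the transmission coefficient is $a(z)=\lim_{x\to\infty}e^{-zx/2}\phi$. If $Q$ is supported in $[-L,L]$, then $\phi$ and $za(z)$ are entire in $z$, and
$$\phi=a(z)e^{zx/2}+\tilde a(z)e^{-zx/2}\qquad(x\ge L). \tag{6}$$

We use two classical facts [12,13].

**(A)** As $|z|\to\infty$ in $\operatorname{Re}z\ge0$, one has $e^{-zx/2}\phi\to1$ uniformly in $x$, and
$$\log a(z)\sim-\sum_{n\ge0}P_n(Q)\,z^{-2n-1}. \tag{7}$$
This comes from iterating the Volterra equation for $\phi$ and does not require $Q$ to be real. The $P_n$ are the KdV integrals,
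$$P_0=\int Q\,dx,\qquad P_1=\int Q^2dx,\qquad P_2=\int(2Q^3-Q_x^2)\,dx,\quad\dots$$
The density of $P_n$ has rank $2n+2$ when $Q$ has weight 2 and $\partial_x$ has weight 1. For $n\geq1$, its part of lowest degree is $(-1)^{n-1}Q_{(n-1)x}^2$.

**(B)** If $Q\in C_c^\infty$ is real, then $|a(i\xi)|=|a(-i\xi)|\ge1$ for real $\xi\ne0$, and $\log|a(i\xi)|$ has finite moments. The zeros $z_j$ of $a$ in $\operatorname{Re}z>0$ are real, simple, and finite in number, and the $z_j^2/4$ are the eigenvalues of $\mathrm D_x^2+Q$. For positive $z$ larger than all $z_j$,
$$\log a(z)=\sum_j\log\frac{z-z_j}{z+z_j}+\frac z\pi\int\frac{\log|a(i\xi)|}{z^2+\xi^2}\,d\xi. \tag{8}$$

Now let $u\in C_c^\infty$ and $\sigma\ne0$, and define $Q$ by (3). Then
$$Q=\frac1{4\epsilon^2}-w^2-w_x,\qquad w=\frac1{2\epsilon}-\epsilon u. \tag{9}$$
Hence $\phi(x,1/\epsilon)=\exp\left(\frac{x}{2\epsilon}-\epsilon\int_{-\infty}^xu\,dx\right)$, and
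$$a(1/\epsilon)=\exp\Big(-\epsilon\int u\,dx\Big). \tag{10}$$
The function $\phi_x-w\phi$ solves (5) with $\epsilon$ replaced by $-\epsilon$ in (3). Since $w$ has the same constant value on both sides of the support of $u$, this replacement leaves $a$ unchanged. In particular,
$$a(\bar z)=\overline{a(z)}, \tag{11}$$
and the $P_n(Q)$ are real.

The conserved integrals of (2) are defined by
$$I_0(u)=\int u\,dx,\qquad I_n(u)+\sigma I_{n+1}(u)=P_n(Q). \tag{12}$$
For $\sigma=0$, read this as $I_n=P_n$. The next three are
$$I_1=\int u^2dx,\qquad I_2=\int(2u^3+\sigma u^4-u_x^2)\,dx,$$
$$I_3=\int\left(5u^4+6\sigma u^5+2\sigma^2u^6-10(u+\sigma u^2)u_x^2+u_{xx}^2\right)dx.$$
Up to constant factors, the densities of $I_0$, $I_1$, and $I_2$ are those computed in [1].

By (A), (3), and (12), for $n\ge0$,
$$I_{n+1}=(-1)^n\int u_{nx}^2\,dx+\int R_n\,dx, \tag{13}$$
where every monomial of $R_n$ has at least three factors and at most $2n-1$ derivatives. Indeed, if $u$ has weight 1, the terms of $Q$ have rank at most 2, so those of $R_n$ have rank at most $2n+2$. After integration by parts, no factor has more than $n$ derivatives, and at most one factor of each monomial has exactly $n$. Thus $I_{n+1}$ is a continuous polynomial functional on $H^n$.

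## 4. Soliton Solutions

Call $k=(k_1,\dots,k_N)$ *admissible* if $0<k_1<\dots<k_N$ and $1+\sigma k_N^2>0$. Put
$$\tau(x;c)=\sum_{J\subseteq\{1,\dots,N\}}\ \prod_{j\in J}c_je^{k_jx}\prod_{\substack{i,j\in J\\ i<j}}A_{ij},\qquad A_{ij}=\Big(\frac{k_i-k_j}{k_i+k_j}\Big)^2 .$$
It is classical [14,15] that (5) with $Q=2(\log\tau)_{xx}$ has the solution
$$\phi=e^{zx/2}\,\frac{\tau(x;\hat c)}{\tau(x;c)},\qquad \hat c_j=\frac{z-k_j}{z+k_j}\,c_j. \tag{14}$$
This is an algebraic identity, so it also holds for complex $c_j$.

For $c\in\mathbb R^N$, let $\tau_\pm$ be the function $\tau$ with parameters $(1\pm\epsilon k_j)c_j$, and define
$$U(x;k,c)=\frac1\epsilon\Big(\log\frac{\tau_+}{\tau_-}\Big)_x . \tag{15}$$
For $\sigma=0$ take the limit, $U=2(\log\tau)_{xx}$. Apply (14) to $\tau_\pm$ at $z=\pm1/\epsilon$ and use (9) to get the identity of meromorphic functions
$$U+\sigma U^2\pm\epsilon U_x=2(\log\tau_\pm)_{xx}. \tag{16}$$

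We call $U$ a *positive $N$-soliton* if all $c_j>0$. For $\sigma>0$ we also allow negative $c_j$. With $c_j$ replaced by $c_je^{-k_j^3t}$, these are the known $N$-soliton solutions of (2) that vanish at infinity [16–18]. The polarity of the $j$-th component is the sign of $c_j$, and $N=1$ gives (4).

Define
$$S_n(k)=2\int_0^k\frac{s^{2n}}{1+\sigma s^2}\,ds,\qquad B(z)=\prod_{j=1}^N\frac{z-k_j}{z+k_j}.$$

**Lemma 1.** *Every $N$-soliton $U$ is a real Schwartz function. If $m$ of the $c_j$ are negative, then*
$$I_n(U)=\sum_{j=1}^NS_n(k_j)-2\pi m\,b\,(-b^2)^n,\qquad n\ge0. \tag{17}$$
*The last term is absent for $\sigma\le0$.*

*Proof.* For $\sigma\le0$ both $\tau_\pm$ are positive. For $\sigma>0$ they are complex conjugates, so a real zero of one would be a zero of the other of the same order. The left side of (16) would be regular there and the right side would have a double pole. Thus $\tau_\pm$ have no real zeros, and $U$ decays exponentially with all its derivatives.

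By (14) and (16), the Gardner transform of $U$ has $a=B$. So (7) gives $P_n=\sum_j2k_j^{2n+1}/(2n+1)$. This proves (17) for $\sigma=0$. For $\sigma\ne0$, the right side of (17) satisfies the recursion (12), and it remains to check $n=0$. For $\sigma<0$, integration of (15) gives
$$I_0=\frac1\epsilon\sum_j\log\frac{1+\epsilon k_j}{1-\epsilon k_j}=\sum_jS_0(k_j).$$

For $\sigma>0$ we have $U=2b(\arg\tau_-)_x$. The parameters of $\tau_-$ are $d_j=(1+ik_j/b)c_j$. The principal argument $\theta_j$ of $d_j$ is $\arctan(k_j/b)$ if $c_j>0$ and $\arctan(k_j/b)-\pi$ if $c_j<0$. We must show that the total change of $\arg\tau_-$ is $\sum_j\theta_j$.

This holds modulo $2\pi$, so by continuity the total change depends only on the signs of the $c_j$. We may therefore take $|c_N|$ small. The quotient of $\tau_-$ by the corresponding function for the first $N-1$ solitons is $1+d_Ne^{k_Nx}\rho(x)$, where $\rho$ is bounded, independent of $c_N$, and tends to $\prod_{j<N}A_{jN}>0$ as $x\to\infty$. For small $|c_N|$ this quotient avoids $(-\infty,0]$, so its argument changes by $\theta_N$. Induction on $N$ finishes the proof. ∎

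## 5. Variational Characterization

**Theorem 1.** *Let $\sigma$ be any real number, let $N\ge1$, and let $U$ be a positive $N$-soliton with admissible wave numbers $k$. If $u\in H^N$ satisfies*
$$I_n(u)=I_n(U),\qquad n=1,\dots,N, \tag{18}$$
*then*
$$(-1)^NI_{N+1}(u)\ \ge\ (-1)^NI_{N+1}(U). \tag{19}$$
*Equality holds if and only if $u=U(\,\cdot\,;k,c)$ for some $c$ with all $c_j>0$.*

**Theorem 2.** *Let $\sigma>0$, and let $U$ be an $N$-soliton with at least one component of negative polarity. Then some Schwartz function $u$ satisfies (18) and violates (19).*

Theorem 1 makes no assumption on the size of $u$, its distance from $U$, or its spectrum. For $\sigma=0$ it is due to Laurens [5]. It gives a finite test for pure solitons that does not require solving (5).

**Corollary 1.** *A function $u\in H^N$ is a positive $N$-soliton with wave numbers $k$ if and only if $I_n(u)=\sum_jS_n(k_j)$ for $n=1,\dots,N+1$. The last of these conditions cannot be omitted.*

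For example, take $\sigma=-1$, the value used for the table-top waves in [1]. For $N=1$, Theorem 1 is the ground state inequality
$$\int u^2dx=2(\operatorname{artanh}k-k)\quad\Longrightarrow\quad\int\left(u_x^2+u^2(1-u)^2\right)dx\ge\tfrac23k^3 .$$
For $N=2$, it identifies every stage of a collision of two such waves by the three integrals $I_1,I_2,I_3$ displayed in Section 3.

## 6. The Inequality for Compactly Supported Data

**Proposition 1.** *Let $U$ be a positive $N$-soliton, and let $u\in C_c^\infty$ satisfy (18). If $\sigma>0$, assume also that $I_0(u)=I_0(U)$. Then (19) holds.*

The two signs of $\sigma$ need different arguments.

### Case I: The focusing Gardner equation ($\sigma>0$)

The idea is to show that $a$ cannot agree with $B$ to high order at infinity with an error of the wrong sign. Statements of this kind are familiar from boundary Schwarz lemmas [19]. They do not apply here, because $|a|$ can exceed one on part of the boundary. Step 2 makes up for this with a bound on the phase of $a$, in the spirit of Levinson's theorem.

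Zeros and poles on a path are always bypassed by small circular arcs to the left of the path, hence clockwise. We write $\Delta\arg$ for the continuous change of the argument and $\operatorname{Arg}$ for its principal value.

**Lemma 2.** *Let $F$ be analytic near a piecewise smooth path on which $\operatorname{Re}F\ge0$, and let $F$ be nonzero at both ends. Then*
$$\Delta\arg F\le\operatorname{Arg}F(\text{end})-\operatorname{Arg}F(\text{start}).$$

*Proof.* Between zeros, $\arg F-\operatorname{Arg}F$ is a constant multiple of $2\pi$. Along a small clockwise arc around a zero, $\arg F$ decreases, while the values of $\operatorname{Arg}F$ at the two ends of the arc differ by at most $\pi$. Hence that multiple cannot increase. ∎

Let $u$ be supported in $[-L,L]$.

**Step 1:** Determine $|a|$ on the imaginary axis. Put
$$v=\frac b2+\frac ub,\qquad \zeta=\frac{z^2+b^2}4,\qquad\eta=\phi_x-iv\phi .$$
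Then $w=iv$ in (9), and (5) becomes
$$\phi_x=iv\phi+\eta,\qquad\eta_x=\zeta\phi-iv\eta. \tag{20}$$
For real $\zeta$, the quantity $W=|\eta|^2-\zeta|\phi|^2$ is independent of $x$. Evaluation at $x=-L$ gives
$$W=\tfrac12\xi(\xi-b)\quad\text{if }z=i\xi,\qquad W=0\quad\text{if }z\text{ is real}. \tag{21}$$
For $z=i\xi\neq0$, evaluation at $x=L$ by means of (6) then yields
$$(b-\xi)(|a|^2-1)=(b+\xi)|\tilde a|^2.$$
Together with (10) and (11), this gives
$$|a(i\xi)|\ge1\ \ (0<|\xi|\le b),\qquad|a(i\xi)|\le1\ \ (|\xi|\ge b),\qquad a(ib)=e^{iI_0(u)/b}. \tag{22}$$

**Step 2:** Bound the phase of $a$. Let $n_c$ be the number of zeros of $a$ in the open first quadrant, counted with multiplicity. It is finite by (A). Split the boundary of the quadrant into two paths. The path $\gamma_1$ runs down from $i\infty$ to $ib$. The path $\gamma_2$ runs from $ib$ to $0$ and then to $+\infty$. We claim that
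$$\Delta_{\gamma_1}\arg a\ \ge\ 2\pi n_c+\frac{I_0(u)}b. \tag{23}$$

On $\gamma_2$, (21) gives $|\eta|^2\le\zeta|\phi|^2$. Thus $\phi$ has no zeros for $z\in\gamma_2$, since at a zero both components of a nontrivial solution of (20) would vanish. So $e^{-zx/2}\phi$ has a continuous argument on $[-L,L]\times\gamma_2$ that is zero at $x=-L$. This argument equals $b^{-1}\int_{-L}^xu\,dx$ at $z=ib$ and tends to zero as $z\to+\infty$. For $E(z)=e^{-zL/2}\phi(L,z)$ it follows that
$$\Delta_{\gamma_2}\arg E=-I_0(u)/b .$$

By (6), $za\,e^{zL/2}=\phi_x+\frac z2\phi=\eta+\frac12(z+ib)\phi$ at $x=L$. Therefore
$$Y(z):=\frac{2z\,a(z)}{z+ib}=E(z)\big(1+\omega(z)\big),\qquad\omega=\frac{2\eta(L,z)}{(z+ib)\phi(L,z)} .$$
On $\gamma_2$ we have $|\omega|^2\le|z-ib|/|z+ib|\le1$, so $\operatorname{Re}(1+\omega)\ge0$. Moreover, $1+\omega$ equals 1 at $ib$ and tends to 2 at $+\infty$. Lemma 2 gives $\Delta_{\gamma_2}\arg Y\le-I_0(u)/b$.

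The function $Y$ is analytic on the closed quadrant and tends to 2 at infinity. Hence
$$\Delta_{\gamma_1}\arg Y+\Delta_{\gamma_2}\arg Y=2\pi n_c.$$
Since $2z/(z+ib)$ is positive on $\gamma_1$, this proves (23).

Now set $f=a/B$. On the imaginary axis $|B|=1$, and
$$\Delta_{\gamma_1}\arg B=2\sum_j\arctan(k_j/b)=I_0(U)/b .$$
The last equality is (17) with $m=0$, and it is here that positive polarity is needed. Since $I_0(u)=I_0(U)$,
$$f(ib)=1,\qquad\Delta_{\gamma_1}\arg f\ge2\pi n_c . \tag{24}$$
The function $f$ is meromorphic in the plane and satisfies $f(\bar z)=\overline{f(z)}$. Its only possible poles in $\operatorname{Re}z\ge0$ are simple poles at $0,k_1,\dots,k_N$.

**Step 3:** Construct a curve on which $|f|>1$. Suppose that (19) fails. Because $I_0,\dots,I_N$ agree for $u$ and $U$, (7) and (12) give
$$h(z):=\log f(z)=Cz^{-2N-1}\big(1+O(z^{-2})\big),\qquad C=\sigma\big(I_{N+1}(U)-I_{N+1}(u)\big), \tag{25}$$
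as $z\to\infty$ in $\operatorname{Re}z\ge0$, with $(-1)^NC>0$.

For $0<\delta<1$, consider the curve
$$\ell(s)=\exp(s+i\delta\tanh s),\qquad s>0.$$
On it, $|\ell|>1$ and $\operatorname{Im}\ell>0$. These curves are disjoint for different $\delta$, and $f$ has at most countably many critical values. Fix $\delta$ so that $\ell$ contains none of them.

By (25), a branch of $(h/C)^{-1/(2N+1)}$ has the form $z(1+O(z^{-2}))$. It is therefore invertible near infinity in any sector $|\arg z|\le\theta<\pi/2$. Consequently, for small $s$ the equation $f(z)=\ell(s)$ has $N+1$ distinct continuous solutions $z(s)$ that tend to infinity as $s\to0$, in the directions
$$\arg z=\frac{j\pi-\arctan\delta}{2N+1},\qquad j=-N,-N+2,\dots,N .$$
All these directions lie in the open right half-plane.

Continue each solution for increasing $s$, stopping if it reaches the imaginary axis. Since $f\to1$ at infinity, the solutions stay bounded when $s$ is bounded away from zero. Since $\ell$ contains no critical values, they can be continued and remain distinct. A solution that is never stopped converges to a pole of $f$ as $s\to\infty$. A simple pole is the limit of at most one solution, because $1/f$ is injective near it.

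There are $N+1$ solutions and at most $N$ poles in the open half-plane. So one solution traces a curve $\Gamma$ that ends at a point $i\xi_0$ of the imaginary axis, possibly a pole at $0$. The curve is simple because $|f|=e^s$ is strictly monotone on it. It does not meet the positive real axis, where $f$ is real.

After a reflection, if needed, $\Gamma$ lies in the first quadrant. By (22), $0\le\xi_0<b$. We have $|f|>1$ on $\Gamma$, and $|\operatorname{Arg}h|\le\pi/4$ on the part of $\Gamma$ near infinity.

**Step 4:** Apply the argument principle to
$$G=\frac{1-f}{f}=\frac1f-1 .$$
Take $R$ large. Go down the imaginary axis from $iR$ to $i\xi_0$, follow $\Gamma$ until it first meets $|z|=R$, and return to $iR$ along that circle within the first quadrant. This contour is positively oriented. The poles of $G$ inside it are zeros of $a$ in the open quadrant, so
$$\Delta\arg G\ge-2\pi n_c . \tag{26}$$

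We now follow $\arg G$ along the contour. The terms $o(1)$ tend to zero as the bypassing arcs shrink and $R\to\infty$.

- On $\gamma_1$ we have $|f|\le1$, so $\operatorname{Re}(1-f)\ge0$. Start at $iR$ with $\arg G=\operatorname{Arg}(1-f)-\operatorname{Arg}f$, which is at least $-\pi/2+o(1)$.
- By Lemma 2 for $1-f$, and by (24), just above $ib$ we have $\arg G\le\pi/2-2\pi n_c+o(1)$.
- By (24), $G$ vanishes at $ib$. After the half-circle around $ib$, therefore, $\arg G\le-\pi/2-2\pi n_c+o(1)$.
- Below $ib$ and along $\Gamma$ we have $|f|\ge1$, so $\operatorname{Re}G\le0$. Hence $\arg G=\operatorname{Arg}(-G)-\pi-2\pi n$ there, with $|\operatorname{Arg}(-G)|\le\pi/2$ and $n$ an integer. Just below $ib$, the previous bound forces $n\ge n_c$. By Lemma 2 for $-G$, the integer $n$ cannot decrease afterwards.
- At the far end of $\Gamma$ we have $-G=h(1+o(1))$. Thus $\arg G\le-3\pi/4-2\pi n_c+o(1)$ there.
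- On the large arc, (25) shows that $\arg G$ changes by at most $o(1)$ in the positive direction.

Subtracting the starting value gives
$$\Delta\arg G\le-\frac\pi4-2\pi n_c+o(1),$$
which contradicts (26). This proves Proposition 1 for $\sigma>0$.

### Case II: The defocusing Gardner and KdV equations ($\sigma\le0$)

Here $Q$ is real. We combine (B) with a count of sign changes, a standard device in the theory of moments [20].

**Step 1:** Express the integrals as moments. For $\sigma<0$, (9) gives
$$-\mathrm D_x^2-Q+\frac1{4\epsilon^2}=(\mathrm D_x-w)^*(\mathrm D_x-w)\ge0 .$$
Since $a(1/\epsilon)\neq0$ by (10), all $z_j$ are less than $1/\epsilon$. We claim that
$$I_n(u)=\sum_jS_n(z_j)-\frac1\pi\int(-\xi^2)^n\,\frac{\log|a(i\xi)|}{1-\sigma\xi^2}\,d\xi . \tag{27}$$
By (7) and (8), the right side satisfies the recursion (12), which settles $\sigma=0$. For $\sigma<0$, the case $n=0$ follows from (10) and (8) at $z=1/\epsilon$, and the recursion gives the rest.

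For $s>0$ put $d(s)=\#\{j:z_j>s\}-\#\{j:k_j>s\}$. Subtracting (17) from (27) gives
$$I_{n+1}(u)-I_{n+1}(U)=\int\lambda^n\nu(\lambda)\,d\lambda,\qquad n\ge0, \tag{28}$$
where, for $s,\xi>0$,
$$\nu(s^2)=\frac{s\,d(s)}{1+\sigma s^2},\qquad\nu(-\xi^2)=\frac{\xi\log|a(i\xi)|}{\pi(1-\sigma\xi^2)}\ge0 .$$
We set $\nu(s^2)=0$ wherever $d(s)=0$. Elsewhere $1+\sigma s^2>0$, so $\nu(s^2)$ has the sign of $d(s)$.

**Step 2:** Count the sign changes of $\nu$. Read its signs from left to right. Assign a plus sign to $\lambda<0$, and skip the intervals in $\lambda>0$ on which $\nu=0$.

The integer-valued function $d$ is eventually zero, and its only possible upward jumps are unit jumps at the $N$ points $k_j$. A run of minus signs followed by a plus sign accounts for two sign changes and uses at least two upward jumps. A final run of minus signs accounts for one sign change and uses at least one upward jump. Hence $\nu$ changes sign at points $\lambda_1,\dots,\lambda_r$ with $r\le N$.

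Choose $\Lambda$ to the right of the support of $\nu$, and put
$$q(\lambda)=(\Lambda-\lambda)^{N-r}\prod_{i=1}^r(\lambda_i-\lambda).$$
Then $q\nu\ge0$, and $q$ has leading term $(-1)^N\lambda^N$. By (18) and (28),
$$(-1)^N\big(I_{N+1}(u)-I_{N+1}(U)\big)=\int q\nu\,d\lambda\ge0 .$$
This completes the proof of Proposition 1. ∎

## 7. Identification of the Minimizers

In this section we prove Theorem 1.

**Step 1:** Extend the inequality to $H^N$. Write $\mathbf I=(I_1,\dots,I_N)$. The Jacobian matrix of the map $k\mapsto\big(\sum_jS_n(k_j)\big)_{n=1}^N$ has entries
$$\frac{2k_j^{2n}}{1+\sigma k_j^2}. \tag{29}$$
It is nonsingular by Vandermonde's formula. So the map has a smooth local inverse $K$ on a neighborhood $\mathcal O$ of $\mathbf I(U)$, with $K(\mathbf I(U))=k$. On the open set of $u\in H^N$ with $\mathbf I(u)\in\mathcal O$, define the smooth functional
$$\mathcal F(u)=(-1)^N\Big(I_{N+1}(u)-\sum_jS_{N+1}\big(K_j(\mathbf I(u))\big)\Big).$$
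We claim that $\mathcal F\ge0$, which implies (19). By density it suffices to consider $u\in C_c^\infty$. For $\sigma\le0$ the claim is then Proposition 1.

For $\sigma>0$ the mass has to be adjusted. Take $\chi\in C_c^\infty$ with $\int\chi\,dx=1$, and put
$$u_{s,R}=u+\frac sR\,\chi\Big(\frac xR\Big).$$
As $R\to\infty$, $u_{s,R}\to u$ in $H^N$, uniformly for bounded $s$, whereas $I_0(u_{s,R})=I_0(u)+s$. Thus the continuous function
$$s\mapsto I_0(u_{s,R})-\sum_jS_0\big(K_j(\mathbf I(u_{s,R}))\big)$$
converges locally uniformly to $s$ plus a constant. For large $R$ it has a zero $s_R$ that stays bounded. Proposition 1 gives $\mathcal F(u_{s_R,R})\ge0$, and in the limit $\mathcal F(u)\ge0$.

**Step 2:** Derive the Euler–Lagrange equation. By Lemma 1, every positive $N$-soliton with wave numbers $k$ gives equality in (19). Conversely, let $u$ satisfy (18) and give equality. Then $\mathcal F(u)=0$, so $u$ is a critical point of $\mathcal F$. Put
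$$p(\lambda)=\prod_{j=1}^N(\lambda-k_j^2)=\sum_{n=0}^Np_n\lambda^n .$$
By (29),
$$\sum_{n=0}^Np_nS_{n+1}'(k_j)=0\qquad(j=1,\dots,N). \tag{30}$$
So the derivative of $\mathcal F$ at $u$ equals that of $(-1)^N\sum_np_nI_{n+1}$. By (13),
$$p(\partial_x^2)\,u=\mathcal R(u,u_x,\dots,u_{(2N-1)x}), \tag{31}$$
where each monomial of the polynomial $\mathcal R$ has at least two factors and at most $2N-1$ derivatives.

If $u\in H^s$ for an integer $s\ge N$, such a monomial belongs to $H^{s-2N+1}$. For negative indices, this is seen by moving derivatives off its highest factor by integration by parts. Then (31) gives $u\in H^{s+1}$. Thus $u$ is a smooth solution of the ODE (31), it is real analytic, and all its derivatives tend to zero at infinity.

**Step 3:** Solve the equation. Step 2 applies to $U(x;k,c)$ whenever all $c_j>0$. Substitution of (15) turns (31) into an identity between rational functions of the variables $c_je^{k_jx}$. Hence $U(x;k,c)$ satisfies (31) for every $c\in\mathbb R^N$, away from its poles.

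View (31) as a first-order system in $\mathbb R^{2N}$. The origin is a hyperbolic equilibrium with exponents $\pm k_j$, so its local unstable manifold has dimension $N$. For small $c$,
$$U(x;k,c)=2\sum_jk_j^2c_je^{k_jx}+O(|c|^2),\qquad x\le0,$$
and this solution tends to zero as $x\to-\infty$. The map that sends $c$ to the initial data of $U$ at $x=0$ takes values in the local unstable manifold and has rank $N$ at $c=0$. It therefore covers a neighborhood of the origin in that manifold.

The trajectory of $u$ lies in this neighborhood for all sufficiently negative $x$. A translation only rescales the $c_j$, so $u=U(\,\cdot\,;k,c)$ near $-\infty$ for some $c\in\mathbb R^N$. By analyticity this holds on the whole line. By (16), $\tau_+$ has no real zeros.

**Step 4:** Show that all $c_j$ are positive. First let $\sigma\le0$. By Cauchy's determinant formula,
$$\tau_+=\det\mathcal C\,\det\big(\mathcal C^{-1}+\mathcal D(x)\big),$$
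where
$$\mathcal C_{ij}=\frac{2\sqrt{k_ik_j}}{k_i+k_j},\qquad\mathcal D=\operatorname{diag}\big((1+\epsilon k_j)c_je^{k_jx}\big).$$
The matrix $\mathcal C$ is positive definite, and so is $\mathcal C^{-1}+\mathcal D$ for sufficiently negative $x$. If some $c_j<0$, the latter matrix has a negative diagonal entry for large $x$. It is then singular at some $x$, contrary to Step 3. So no $c_j$ is negative.

For any $\sigma$, Lemma 1 now applies to $u$, with the wave numbers for which $c_j\ne0$. Let $m$ be the number of negative $c_j$. Since $2\le N+1$, we have $I_2(u)=I_2(U)$, which reads
$$\sum_{j:\,c_j=0}S_2(k_j)+2\pi m\,b^5=0,$$
with the last term absent for $\sigma\le0$. Every $S_2(k_j)$ is positive. Hence no $c_j$ is zero or negative. This proves Theorem 1 and the first statement of Corollary 1. ∎

## 8. Solitons of Negative Polarity

Formula (17) shows that reversing one polarity changes $I_1,I_2,\dots$ exactly as a long, weak wave packet of wave number $b$ would. The size of a packet can be varied continuously, and this leads to Theorem 2. Similar packets serve as minimizing sequences for the KdV equation in [5].

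**Step 1:** Vary the size of the packet. For $n\ge1$ put
$$\mathcal J_n(k,\mu)=\sum_jS_n(k_j)+\mu(-b^2)^{n-1}.$$
If $U$ has wave numbers $k^0$ and $m\ge1$ negative components, then $I_n(U)=\mathcal J_n(k^0,\mu_0)$ with $\mu_0=2\pi mb^3>0$.

By (29), the equations $\mathcal J_n(k,\mu)=I_n(U)$, $n=1,\dots,N$, define a smooth curve $k(\mu)$ through $k^0$. Differentiate $\sum_np_n\mathcal J_{n+1}$ along this curve, with the $p_n$ held at their values for $k^0$. By (30),
$$(-1)^N\frac{d}{d\mu}\mathcal J_{N+1}(k(\mu),\mu)\Big|_{\mu=\mu_0}=(-1)^Np(-b^2)=\prod_j\big(b^2+(k_j^0)^2\big)>0. \tag{32}$$
So for a fixed $\mu_1>0$ slightly below $\mu_0$,
$$(-1)^N\mathcal J_{N+1}(k(\mu_1),\mu_1)<(-1)^NI_{N+1}(U). \tag{33}$$

**Step 2:** Realize these values by functions. Take $\chi\in C_c^\infty$ with $\int\chi^2dx=1$, and put
$$u_{k,R}(x)=U\big(x;k,(1,\dots,1)\big)+\sqrt{\frac{2\mu_1}R}\;\chi\Big(\frac xR\Big)\cos bx .$$
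As $R\to\infty$, each derivative of the packet is bounded in $L^2$ and tends to zero uniformly. In (13), therefore, the cross terms tend to zero, as do the terms of degree at least three in the packet. The quadratic term of $I_n$ for the packet tends to $\mu_1(-b^2)^{n-1}$. Thus
$$I_n(u_{k,R})\to\mathcal J_n(k,\mu_1),$$
uniformly for $k$ near $k(\mu_1)$.

Since (29) is nonsingular, Brouwer's fixed point theorem gives $k_R\to k(\mu_1)$ such that $u_{k_R,R}$ satisfies (18) exactly. By (33), it violates (19) for large $R$. This proves Theorem 2. ∎

The same construction works for a positive $N$-soliton and any $\sigma$, with $\mu_0=0$, a small $\mu_1>0$, and any positive number in place of $b$. By (32), it gives a function that satisfies (18) with strict inequality in (19). This proves the second statement of Corollary 1.

## 9. Conclusions and Future Work

For every $\alpha\ne0$ and every real $\beta$, the integrals $I_1,\dots,I_{N+1}$ characterize the positive $N$-solitons of the Gardner equation among all functions in $H^N$. In the defocusing case this covers all the regular $N$-solitons (15), however close they are to the table-top limit. In the focusing case, an $N$-soliton is a global constrained minimizer exactly when all its components have positive polarity.

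Breathers are included among the competitors in Theorem 1, but we have not determined which of them are minimizers for their own constraints. More generally, the infimum is not found here for constraints that no positive $N$-soliton meets. The pure mKdV equation ($\alpha=0$), where $u\to-u$ exchanges the polarities, is also outside the scope of this paper. Finally, it would be useful to bound the distance from $u$ to the soliton family in terms of the deficit $\mathcal F(u)$. That would give a quantitative stability estimate involving only polynomial conserved integrals.

## References

1. Hereman, W.; Göktaş, Ü. Using symmetries to investigate the complete integrability, solitary wave solutions and solitons of the Gardner equation. arXiv:2408.07973.
2. Lax, P.D. Integrals of nonlinear equations of evolution and solitary waves. *Commun. Pure Appl. Math.* **1968**, *21*, 467–490.
3. Maddocks, J.H.; Sachs, R.L. On the stability of KdV multi-solitons. *Commun. Pure Appl. Math.* **1993**, *46*, 867–901.
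4. Albert, J.P.; Nguyen, N.V. A variational characterization of 2-soliton profiles for the KdV equation. arXiv:2101.10574.
5. Laurens, T. Multisolitons are the unique constrained minimizers of the KdV conserved quantities. arXiv:2206.09050.
6. Le Coz, S.; Wang, Z. Stability of the multi-solitons of the modified Korteweg–de Vries equation. arXiv:2010.00814.
7. Alejo, M.A. Well-posedness and stability results for the Gardner equation. arXiv:1110.4211.
8. Alejo, M.A. Nonlinear stability of Gardner breathers. arXiv:1705.04206.
9. Muñoz, C. The Gardner equation and the stability of multi-kink solutions of the mKdV equation. arXiv:1106.0648.
10. Grimshaw, R.; Slunyaev, A.; Pelinovsky, E. Generation of solitons and breathers in the extended Korteweg–de Vries equation with positive cubic nonlinearity. *Chaos* **2010**, *20*, 013102.
11. Miura, R.M.; Gardner, C.S.; Kruskal, M.D. Korteweg–de Vries equation and generalizations. II. Existence of conservation laws and constants of motion. *J. Math. Phys.* **1968**, *9*, 1204–1209.
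12. Zakharov, V.E.; Faddeev, L.D. Korteweg–de Vries equation: A completely integrable Hamiltonian system. *Funct. Anal. Appl.* **1971**, *5*, 280–287.
13. Deift, P.; Trubowitz, E. Inverse scattering on the line. *Commun. Pure Appl. Math.* **1979**, *32*, 121–251.
14. Kay, I.; Moses, H.E. Reflectionless transmission through dielectrics and scattering potentials. *J. Appl. Phys.* **1956**, *27*, 1503–1508.
15. Miwa, T.; Jimbo, M.; Date, E. *Solitons: Differential Equations, Symmetries and Infinite Dimensional Algebras*; Cambridge University Press: Cambridge, UK, 2000.
16. Gesztesy, F.; Schweiger, W.; Simon, B. Commutation methods applied to the mKdV-equation. *Trans. Am. Math. Soc.* **1991**, *324*, 465–525.
17. Slyunyaev, A.V.; Pelinovskii, E.N. Dynamics of large-amplitude solitons. *J. Exp. Theor. Phys.* **1999**, *89*, 173–181.
18. Slyunyaev, A.V. Dynamics of localized waves with large amplitude in a weakly dispersive medium with a quadratic and positive cubic nonlinearity. *J. Exp. Theor. Phys.* **2001**, *92*, 529–534.
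19. Burns, D.M.; Krantz, S.G. Rigidity of holomorphic mappings and a new Schwarz lemma at the boundary. *J. Am. Math. Soc.* **1994**, *7*, 661–676.
20. Karlin, S.; Studden, W.J. *Tchebycheff Systems: With Applications in Analysis and Statistics*; Interscience: New York, NY, USA, 1966.
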